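\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Cplx}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dbar}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\psum}{\sideset{}{'}\sum}

\begin{document}

\title[Compactness of the weighted $\dbar$-Neumann operator]{On compactness of the weighted $\dbar$-Neumann operator and extension of holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize compactness of the $\dbar$-Neumann operator on $L^2_{0,q}(\Cplx^n,e^{-\varphi})$ for every plurisubharmonic $C^2$ function $\varphi$ and every $1\le q\le n$. It holds precisely when the best constant in an Ohsawa--Takegoshi type inequality, for extension from affine subspaces of codimension $q$, tends to zero at infinity. The same constant determines the bottom of the spectrum and of the essential spectrum of the complex Laplacian, up to factors depending only on $n$. As a consequence, we strengthen the necessary condition of Berger and Haslinger and obtain another one which depends on the degree. We also extend their criterion for top degree forms from decoupled weights to all weights whose Laplacian is a doubling measure.
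\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\varphi\colon\Cplx^n\to\R$ is a plurisubharmonic function of class $C^2$ with complex Hessian $M_\varphi=(\partial^2\varphi/\partial z_j\partial\ol z_k)_{j,k}$, and $1\le q\le n$. If $U$ is an open subset of $\Cplx^n$, or of an affine subspace of $\Cplx^n$, and $u$ is a function or a form on $U$, we put
$$\|u\|_U^2\coloneqq\int_U|u|^2e^{-\varphi}\,d\lambda .$$
Here $\lambda$ is Lebesgue measure of the appropriate dimension (the unit mass if $U$ is a point), and the subscript is dropped for $U=\Cplx^n$. We write $A^2(U)$ for the holomorphic functions of finite norm, $B_r(z)$ for open balls, and $B_r\coloneqq B_r(0)$. The letters $c$ and $C$ denote positive constants which depend only on $n$, unless something else is said.

Let $\dbar$ act with its maximal domain on the spaces $L^2_{0,p}(\Cplx^n,e^{-\varphi})$. On a smooth compactly supported form $u=\sum'_{|J|=q}u_J\,d\ol z_J$, its adjoint has the coefficients
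\begin{equation}\label{eq:adjoint}
(\dbar^*_\varphi u)_K=-e^{\varphi}\sum_{k=1}^n\frac{\partial}{\partial z_k}\big(e^{-\varphi}u_{kK}\big),\qquad |K|=q-1 .
\end{equation}
The \emph{complex Laplacian} $\square^\varphi_{0,q}$ is the self-adjoint operator belonging to the quadratic form
$$Q(u)\coloneqq\|\dbar u\|^2+\|\dbar^*_\varphi u\|^2,\qquad u\in\dom(\dbar)\cap\dom(\dbar^*_\varphi),$$
and the \emph{$\dbar$-Neumann operator} $N^\varphi_{0,q}$ is its inverse, which exists by Remark~\ref{rem:intro} but may be unbounded. The space $\Omega^{0,q}_c(\Cplx^n)$ of smooth forms with compact support is a core for $Q$, and the \emph{Kohn--Morrey--H\"ormander formula}
\begin{equation}\label{eq:kmh}
Q(u)=\psum_{|J|=q}\|\dbar u_J\|^2+\psum_{|K|=q-1}\sum_{j,k=1}^n\int_{\Cplx^n}\frac{\partial^2\varphi}{\partial z_j\partial\ol z_k}\,u_{jK}\ol{u_{kK}}\,e^{-\varphi}d\lambda
\end{equation}
holds on the form domain, see \cite{Haslinger,Hormander65}. In particular, for smooth $0\le\chi\le1$ with bounded gradient,
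\begin{equation}\label{eq:cutoff}
Q(\chi u)^{1/2}\le Q(u)^{1/2}+\big\||\dbar\chi|\,u\big\| .
\end{equation}
For open $U\subseteq\Cplx^n$ let
$$\Lambda_q(U)\coloneqq\inf\big\{Q(u):u\in\Omega^{0,q}_c(U),\ \|u\|=1\big\}.$$
Then $\Lambda_q(U)\|u\|^2\le Q(u)$ for all $u$ in the form domain with compact support in $U$.

\begin{rem}\label{rem:intro}
(i) The operator $\square^\varphi_{0,q}$ is injective. If $Q(u)=0$, then the coefficients of $u$ are holomorphic by \eqref{eq:kmh}. For fixed $k$ and $K$, the integrable functions $X_j\coloneqq u_{jK}\ol{u_{kK}}e^{-\varphi}$ therefore satisfy $\sum_j\partial X_j/\partial z_j=0$, by \eqref{eq:adjoint}. Test this equation with $z_k\chi(z/R)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. As $R\to\infty$ we get $\int X_k\,d\lambda=0$, so $u=0$. Hence $N^\varphi_{0,q}$ is bounded exactly when $\inf\sigma(\square^\varphi_{0,q})>0$, and compact exactly when the essential spectrum $\sigma_e(\square^\varphi_{0,q})$ is empty.

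(ii) With $\inf\emptyset=\infty$, we have
\begin{equation}\label{eq:persson}
\inf\sigma(\square^\varphi_{0,q})=\Lambda_q(\Cplx^n),\qquad\inf\sigma_e(\square^\varphi_{0,q})=\lim_{R\to\infty}\Lambda_q(\{|z|>R\}).
\end{equation}
The second identity is Persson's formula \cite{Persson}, and the usual proof applies. The inequality ``$\le$'' follows from the min-max principle and forms with disjoint supports. For ``$\ge$'', a singular Weyl sequence is bounded in $H^1_{\rm loc}$ by \eqref{eq:kmh}, so it tends to zero in $L^2_{\rm loc}$ and can be cut off near $\ol{B_R}$ by means of \eqref{eq:cutoff}.

(iii) Applying \eqref{eq:kmh} to $g\,d\ol z_1\wedge\dots\wedge d\ol z_q$ and to $g\,d\ol z_1\wedge\dots\wedge d\ol z_n$ gives $\Lambda_q(U)\le\Lambda_n(U)$. Moreover, $\Lambda_q$ is invariant under unitary changes of coordinates, and $r^2\Lambda_q(z+rU)$ equals $\Lambda_q(U)$ for the weight $w\mapsto\varphi(z+rw)$.
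\end{rem}

We will use two existence theorems. In both, $D$ is a bounded pseudoconvex domain and $\psi$ is plurisubharmonic on $D$.

The first is H\"ormander's theorem in the version of \cite[Corollary~5.3]{Demailly}. Let $\theta$ be smooth and strictly plurisubharmonic on $D$, and let $|\cdot|_\theta$ be the pointwise norm on forms induced by the K\"ahler metric $M_\theta$. For a $\dbar$-closed $(0,p)$-form $g$ with $p\ge1$ there is a solution of $\dbar u=g$ with
\begin{equation}\label{eq:hormander}
\int_D|u|_\theta^2\,e^{-\psi-\theta}d\lambda\le C\int_D|g|_\theta^2\,e^{-\psi-\theta}d\lambda,
\end{equation}
provided the right hand side is finite. (Lebesgue measure appears because the cited result is applied to $dz_1\wedge\dots\wedge dz_n\wedge g$.)

The second is the Ohsawa--Takegoshi theorem \cite{OT} in the version of \cite[Theorem~13.6]{Demailly}. Write $z=(z',z'')\in\Cplx^q\times\Cplx^{n-q}$, and let $B'_r$ and $B''_r$ be the balls about the origin in the two factors. If $D\subseteq\{|z'|<\delta\}$, then every holomorphic $f$ on $D\cap\{z'=0\}$ has a holomorphic extension $F$ to $D$ with
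\begin{equation}\label{eq:ot}
\int_D\frac{|F|^2e^{-\psi}}{|z'|^{2q}\log^2(e\delta/|z'|)}\,d\lambda\le C\int_{D\cap\{z'=0\}}|f|^2e^{-\psi}d\lambda .
\end{equation}

\section{Overview of the results}

It is well known that $N^\varphi_{0,q}$ is compact if the sum $s_q$ of the $q$ smallest eigenvalues of $M_\varphi$ tends to infinity, see \cite{Haslinger}. In the other direction, Berger and Haslinger \cite[Theorem~4.1]{BH} deduced from a theorem of Iwatsuka \cite{Iwatsuka} that, for smooth $\varphi$, compactness implies
\begin{equation}\label{eq:bh}
\lim_{z\to\infty}\int_{B_1(z)}\tr(M_\varphi)^2\,d\lambda=+\infty .
\end{equation}
Berger \cite{Berger18} extended this to balls of any radius and to manifolds of bounded geometry. Characterizations are known for special weights: for $n=1$ when $\Delta\varphi$ is doubling \cite{MO} (see also \cite{HH}), for sums $\varphi_1(z_1)+\dots+\varphi_n(z_n)$ of such weights \cite[Theorem~5.1]{BH}, and for a class of sums of squared monomials in $\Cplx^2$ \cite{DallAraMonomial}. For $q=n$ the Laplacian is a scalar magnetic Schr\"odinger operator, so the capacity criteria of Kondratiev, Maz'ya and Shubin \cite{KMS04,KMS09} apply. For $q<n$ it is a system, and we know of no earlier characterization covering general plurisubharmonic weights.

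Our criterion concerns holomorphic functions only. Let $E_q(z,r)$ be the infimum of all $E>0$ with the following property. For each of the $\binom nq$ subspaces
$$Y=\{w\in\Cplx^n:w_j=z_j\text{ for all }j\in J\},\qquad|J|=q,$$
and each $f\in A^2(Y\cap B_{2r}(z))$, there is a holomorphic function $F$ on $B_r(z)$ which equals $f$ on $Y\cap B_r(z)$ and satisfies
\begin{equation}\label{eq:defE}
\frac1r\int_{B_r(z)}\frac{|F(w)|^2e^{-\varphi(w)}}{\dist(w,Y)^{2q-1}}\,d\lambda(w)\le E\,\|f\|^2_{Y\cap B_{2r}(z)} .
\end{equation}
For $q=n$, this is just the infimum of the left hand side over all $F$ with $|F(z)|^2e^{-\varphi(z)}=1$. Note that $E_q(z,r)$ equals $E_q(0,1)$ for the weight $w\mapsto\varphi(z+rw)$, and that $E_q\le C$ by \eqref{eq:ot}.

The main result, Theorem~\ref{thm:main}, states that for every plurisubharmonic $C^2$ weight and every $1\le q\le n$,
\begin{equation}\label{eq:main}
N^\varphi_{0,q}\text{ is compact}\quad\Longleftrightarrow\quad\lim_{z\to\infty}E_q(z,1)=0 .
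\end{equation}
It also gives two-sided estimates for $\inf\sigma(\square^\varphi_{0,q})$ and $\inf\sigma_e(\square^\varphi_{0,q})$, and so decides boundedness of $N^\varphi_{0,q}$ as well. Necessity is proved in Section~\ref{sec:necessary} and sufficiency in Section~\ref{sec:sufficient}.

In Section~\ref{sec:hessian} we deduce that compactness of $N^\varphi_{0,q}$ implies, for every $R>0$,
\begin{equation}\label{eq:explicit}
\lim_{z\to\infty}\int_{B_R(z)}\tr(M_\varphi)\,d\lambda=+\infty
\qquad\text{and}\qquad
\lim_{z\to\infty}\ \inf_{\dim L=q}\ \sup_{B_R(z)}\tr_L(M_\varphi)=+\infty .
\end{equation}
Here $\tr_L(M_\varphi)$ is the trace of the Levi form of $\varphi$ on the complex linear subspace $L$. The first condition is strictly stronger than \eqref{eq:bh}, and the second distinguishes between the degrees. In Section~\ref{sec:doubling} we show by a separate argument that the first condition is sufficient for $q=n$ whenever $\Delta\varphi$ is doubling, with no decoupling assumption. An example shows that, for general weights, it does not even imply boundedness.

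Extension constants that depend on the weight were studied by Hosono \cite{Hosono} and by Inayama \cite{Inayama}, whose \emph{$L^2$-extension index} recovers the curvature as the radius tends to zero. Our $E_q$ is a variant of this index, considered at a fixed radius and with the singularity of the Bochner--Martinelli kernel inserted. A related inequality for unweighted planar domains, bounding the Bergman kernel from below by the first Dirichlet eigenvalue, is due to Chen and Xiong \cite{CX}. Extension from slices was used by Fu and Straube \cite{FS} to disprove compactness on convex domains with analytic varieties in the boundary. On general pseudoconvex domains such varieties need not obstruct compactness, by a recent example of Wang, Yuan and Zhang \cite{WYZ}.

\section{A necessary condition for compactness}\label{sec:necessary}

We will extend $f$ to a thin tube around $Y$, cut it off, and correct the result with the Koszul complex of the $q$ functions defining $Y$. This use of the Koszul complex goes back to H\"ormander \cite{Hormander67}. It leads to one $\dbar$-equation in each of the degrees $q,q-1,\dots,1$, and a spectral bound is available only for the first of them. The others are solved in a metric adapted to the tube, which keeps the losses small. For the first equation we use the following lemma.

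\begin{lem}\label{lem:local}
Suppose that $\Lambda\coloneqq\Lambda_q(B_2)\ge1$. For every $\dbar$-closed $(0,q)$-form $g$ on $B_2$ with square integrable coefficients there is $u$ with $\dbar u=g$ on $B_1$ and
$$\|u\|^2_{B_1}\le C\Lambda^{-1/2}\|g\|^2_{B_2}.$$
\end{lem}

\begin{proof}
Assume $\|g\|_{B_2}=1$, and fix $\chi\in C^\infty_c(B_2,[0,1])$ with $\chi=1$ on $B_1$. Let $(v,\dbar v)$ be the orthogonal projection of $(0,\chi g)$ onto the graph of the closed operator
$$\dbar\colon L^2_{0,q-1}(\Cplx^n,e^{-\varphi})\to L^2_{0,q}(\Cplx^n,e^{-\varphi}),$$
and put $h\coloneqq\chi g-\dbar v$. As $(-v,h)$ is orthogonal to the graph, $h\in\dom(\dbar^*_\varphi)$ and $\dbar^*_\varphi h=v$. Consequently,
\begin{equation}\label{eq:graph}
\|v\|^2+\|h\|^2=(\dbar v+h,h)=(\chi g,h)\le\|\chi h\| ,
\end{equation}
and in particular $\|v\|,\|h\|\le1$. Since $\dbar h=\dbar\chi\wedge g$, we obtain $Q(h)\le C$, and $Q(\chi h)\le C$ by \eqref{eq:cutoff}. The right hand side of \eqref{eq:graph} is thus at most $C\Lambda^{-1/2}$. On $B_1$ the form $h$ is $\dbar$-closed, so \eqref{eq:hormander} with $\psi=\varphi$ and $\theta=|z|^2$ gives $w$ with $\dbar w=h$ and $\|w\|_{B_1}\le C\|h\|$. Take $u\coloneqq v+w$.
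\end{proof}

\begin{thm}\label{thm:necessary}
For all $z\in\Cplx^n$ and $r>0$,
\begin{equation}\label{eq:necessary}
E_q(z,r)\le C\big(1+r^2\Lambda_q(B_{2r}(z))\big)^{-1/(8q+2)} .
\end{equation}
\end{thm}

\begin{proof}
We may assume that the center is $0$, that $r=1$, and that $Y=\{z'=0\}$. Let $f\in A^2(Y\cap B_2)$ have norm $1$. For $0<\delta\le1$, apply \eqref{eq:ot} on $Z\coloneqq B'_\delta\times B''_2$. Since $|z'|\log^2(e\delta/|z'|)\le C\delta$ on $Z$, we get an extension $f_0$ with
\begin{equation}\label{eq:tube}
\int_Z|f_0|^2|z'|^{1-2q}e^{-\varphi}d\lambda\le C\delta,\qquad\text{hence}\qquad\|f_0\|_Z^2\le C\delta^{2q}.
\end{equation}
If $\Lambda\coloneqq\Lambda_q(B_2)\le1$, the choice $\delta=1$ finishes the proof. Otherwise we take $\delta\coloneqq\Lambda^{-1/(4q+1)}$. Let $\chi\in C_c^\infty(B'_\delta,[0,1])$ be equal to $1$ on $B'_{\delta/2}$, with $|\dbar\chi|\le C/\delta$, and regard it as a function of $z$.

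\emph{The Koszul complex.} Adjoin to the algebra of $(0,*)$-forms orthonormal generators $e_1,\dots,e_q$ which anticommute with each other and with all $d\ol z_k$. Extend $\dbar$ as an odd derivation by $\dbar e_j=0$. Let $\iota$ be the odd derivation, linear over functions, with $\iota e_j=z_j$ and $\iota\,d\ol z_k=0$. Then $\iota^2=0$ and $\iota\dbar=-\dbar\iota$. Off $Y$, the element $\gamma\coloneqq|z'|^{-2}\sum_{j\le q}\ol z_je_j$ satisfies $\iota\gamma=1$ and $\iota\dbar\gamma=0$. Put
$$g_p\coloneqq f_0\,\gamma\wedge(\dbar\gamma)^{p-1}\wedge\dbar\chi,\qquad p\ge1 .$$
After extension by zero, $g_p$ is a smooth $(0,p)$-form on $B_2$ of degree $p$ in the $e_j$, and
\begin{equation}\label{eq:koszul}
\iota g_1=\dbar(\chi f_0),\qquad\dbar g_p=\iota g_{p+1},\qquad g_{q+1}=0 .
\end{equation}
It involves only the differentials $d\ol z_1,\dots,d\ol z_q$, vanishes outside $A\coloneqq\{\delta/2\le|z'|<\delta\}$, and satisfies $|g_p|\le C\delta^{-2p}|f_0|$.

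\emph{The norms.} Let
$$\theta(z)\coloneqq\tfrac14\log(\delta^2+|z'|^2)+|z|^2,\qquad
I_p(w)\coloneqq\int_{B_1}|w|_\theta^2\,|z'|^{2p+1-2q}\,e^{-\varphi-\theta}d\lambda\quad(0\le p\le q).$$
On $B_1$ we have $c\le e^{-\theta}\le\min\{\delta^{-1/2},|z'|^{-1/2}\}$ and $|w|_\theta\le|w|$. The matrix $M_\theta$ is block diagonal, and on $A$ the eigenvalues of its $z'$-block are at least $c\delta^{-2}$. Therefore $|g_p|_\theta\le C\delta^p|g_p|\le C\delta^{-p}|f_0|$, and \eqref{eq:tube} yields
\begin{equation}\label{eq:data}
I_0(\chi f_0)\le C\delta^{1/2},\qquad I_p(g_p)\le C\delta^{-2p}\,\delta^{2p+1-2q}\,\delta^{-1/2}\,\delta^{2q}=C\delta^{1/2}.
\end{equation}
Since $|\iota w|_\theta\le C|z'|\,|w|_\theta$, we also have
\begin{equation}\label{eq:shift}
I_p(\iota w)\le C\,I_{p+1}(w).
\end{equation}

\emph{The correction.} Set $u_{q+1}=0$. For $p=q,\dots,1$ we construct $(0,p-1)$-forms $u_p$ on $B_1$, of degree $p$ in the $e_j$ and with square integrable coefficients, such that
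\begin{equation}\label{eq:descent}
\dbar u_p=g_p+\iota u_{p+1},\qquad I_p(u_p)\le C\delta^{1/2}.
\end{equation}
By \eqref{eq:koszul} the form $g_q$ is $\dbar$-closed, and $\|g_q\|^2_{B_2}\le C\delta^{-2q}$ by \eqref{eq:tube}. Lemma~\ref{lem:local} provides $u_q$, and because $|z'|e^{-\theta}\le1$ on $B_1$,
$$I_q(u_q)\le\|u_q\|^2_{B_1}\le C\Lambda^{-1/2}\delta^{-2q}=C\delta^{1/2}.$$
Now let $1\le p<q$, and suppose $u_{p+1}$ has been found. Then
$$\dbar(g_p+\iota u_{p+1})=\iota g_{p+1}-\iota(g_{p+1}+\iota u_{p+2})=0,$$
and $I_p(g_p+\iota u_{p+1})\le C\delta^{1/2}$ by \eqref{eq:data} and \eqref{eq:shift}. The function $\psi\coloneqq\varphi+(2q-2p-1)\log|z'|$ is plurisubharmonic. So we obtain $u_p$ by applying \eqref{eq:hormander} to the coefficient of each monomial in the $e_j$.

Define $F\coloneqq\chi f_0+\iota u_1$. Then $\dbar F=\iota g_1-\iota(g_1+\iota u_2)=0$, and
$$\int_{B_1}|F|^2|z'|^{1-2q}e^{-\varphi}d\lambda\le C\,I_0(F)\le C\delta^{1/2}=C\Lambda^{-1/(8q+2)}.$$

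\emph{The values on $Y$.} Let $V\subseteq B_1\cap\{|z'|<\delta/2\}$ be a ball centered on $Y$. On $V$ we have $F=f_0+\iota u_1$ and $\dbar u_p=\iota u_{p+1}$. Starting from $a_{q+1}=a_{q+2}=0$, solve $\dbar a_p=u_p+\iota a_{p+1}$ in $L^2(V)$ for $p=q,\dots,2$. This is possible because at each stage
$$\dbar(u_p+\iota a_{p+1})=\iota u_{p+1}-\iota(u_{p+1}+\iota a_{p+2})=0 .$$
For $p=1$ the same computation shows that $u_1+\iota a_2=\sum_{j\le q}h_je_j$ with holomorphic $h_j$. Hence $F-f_0=\iota(u_1+\iota a_2)=\sum_{j\le q}z_jh_j$, which vanishes on $Y\cap V$. Thus $F=f$ on $Y\cap B_1$.
\end{proof}

\begin{rem}
We make no claim that the exponent in \eqref{eq:necessary} is optimal. Any positive exponent would serve in what follows.
\end{rem}

\section{A characterization obtained from the Bochner--Martinelli formula}\label{sec:sufficient}

For the converse, we approximate a coefficient $u_J$ by a holomorphic function on a subspace on which the variables $z_j$, $j\in J$, are constant. We then extend this function and pair the extension with $u_J$ on the parallel subspaces. The result is a function $\Phi\in C^1_c(\Cplx^q)$ for which $\dbar\Phi$ is controlled by $u$ and $\dbar^*_\varphi u$, and the Bochner--Martinelli formula gives
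\begin{equation}\label{eq:bm}
|\Phi(a')|\le C\int_{\Cplx^q}|\dbar\Phi(z')|\,|z'-a'|^{1-2q}\,d\lambda(z'),\qquad a'\in\Cplx^q .
\end{equation}

\begin{lem}\label{lem:converse}
Let $u\in\Omega^{0,q}_c(\Cplx^n)$ and $r,\varepsilon>0$, and suppose that $E_q(a,r)<\varepsilon$ whenever $B_r(a)$ meets the support of $u$. Then, for every $t\ge1$,
\begin{equation}\label{eq:converse}
\|u\|\le Ct^{-1/2}\,r\,Q(u)^{1/2}+C_t\,\varepsilon^{1/2}\big(\|u\|+r\,Q(u)^{1/2}\big),
\end{equation}
where $C_t$ depends only on $n$ and $t$.
\end{lem}

\begin{proof}
By scaling we may take $r=1$. It is enough to estimate each $\|u_J\|$, and after permuting the coordinates, $J=(1,\dots,q)$. Fix $\chi\in C^\infty_c(B_1,[0,1])$ with $\chi=1$ on $B_{1/2}$. For $a=(a',a'')\in\Cplx^n$ put
$$Y_a\coloneqq\{z'=a'\}\cap B_2(a),\qquad\kappa_a(z)\coloneqq\chi(z-a)e^{-t|z-a|^2},\qquad[v]_a^2\coloneqq\int_{Y_a}|v|^2e^{-t|z-a|^2-\varphi}d\lambda,$$
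and, with $b\coloneqq|u|+|\dbar^*_\varphi u|$,
$$T(a)^2\coloneqq\int_{B_1(a)}b^2\,|z'-a'|^{1-2q}e^{-\varphi}d\lambda .$$
We claim that for every $a\in\Cplx^n$,
\begin{equation}\label{eq:slice}
\int_{Y_a}\kappa_a|u_J|^2e^{-\varphi}d\lambda\le[u_J]_a\Big(Ct^{-1/2}[\dbar u_J]_a+C_t\,\varepsilon^{1/2}\,T(a)\Big).
\end{equation}

The left hand side vanishes unless $B_1(a)$ meets the support of $u$, so we may assume $E_q(a,1)<\varepsilon$. Let $f$ be the orthogonal projection of $u_J|_{Y_a}$ onto $A^2(Y_a)$ with respect to $[\,\cdot\,]_a$. By \eqref{eq:hormander} on $Y_a$, with $\theta=t|z''-a''|^2$,
\begin{equation}\label{eq:approx}
[u_J-f]_a\le Ct^{-1/2}[\dbar u_J]_a .
\end{equation}
(For $q=n$ we have $f=u_J(a)$, and this is trivial.) Also $\|f\|_{Y_a}\le e^{2t}[f]_a\le e^{2t}[u_J]_a$. Let $F$ be an extension of $f$ to $B_1(a)$ satisfying \eqref{eq:defE} with $E=\varepsilon$, and define $\Phi\in C^1_c(\Cplx^q)$ by
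$$\Phi(z')\coloneqq\int_{\Cplx^{n-q}}\big(\kappa_aF\,\ol{u_J}\,e^{-\varphi}\big)(z',z'')\,d\lambda(z'').$$
Let $j\le q$, and let $K$ be $J$ with $j$ removed. Then $u_{jK}=\pm u_J$, and $u_{kK}=0$ for $k\in K$. The complex conjugate of \eqref{eq:adjoint} therefore reads
$$\pm\frac{\partial}{\partial\ol z_j}\big(\ol{u_J}e^{-\varphi}\big)=-\ol{(\dbar^*_\varphi u)_K}\,e^{-\varphi}-\sum_{k>q}\frac{\partial}{\partial\ol z_k}\big(\ol{u_{kK}}e^{-\varphi}\big).$$
We insert this in $\partial\Phi/\partial\ol z_j$ and integrate the last sum by parts in $z''$. As $F$ is holomorphic, the derivatives fall on $\kappa_a$ only, so that
$$|\dbar\Phi(z')|\le C_t\int_{\{z'':(z',z'')\in B_1(a)\}}|F|\,b\,e^{-\varphi}\,d\lambda(z'').$$
By \eqref{eq:bm} and the Cauchy--Schwarz inequality,
$$|\Phi(a')|\le C_t\bigg(\int_{B_1(a)}|F|^2|z'-a'|^{1-2q}e^{-\varphi}d\lambda\bigg)^{1/2}T(a)\le C_t\,\varepsilon^{1/2}[u_J]_a\,T(a).$$
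Since $\Phi(a')=\int_{Y_a}\kappa_af\,\ol{u_J}e^{-\varphi}d\lambda$, this and \eqref{eq:approx} prove \eqref{eq:slice}.

The functions $f$ and $F$ no longer appear in \eqref{eq:slice}, and we integrate it over $a\in\Cplx^n$. Put $m_t\coloneqq\int_{B''_2}e^{-t|z''|^2}d\lambda$. By Fubini's theorem,
$$\int_{\Cplx^n}[v]_a^2\,d\lambda(a)=m_t\|v\|^2,\qquad\int_{\Cplx^n}T(a)^2\,d\lambda(a)\le C\|b\|^2,$$
where we used that $|z'|^{1-2q}$ is locally integrable. The integral of the left hand side of \eqref{eq:slice} is at least
$$\|u_J\|^2\int_{B''_{1/2}}e^{-t|z''|^2}d\lambda\ge16^{q-n}m_t\|u_J\|^2 .$$
Applying the Cauchy--Schwarz inequality on the right and dividing by $m_t$, we arrive at
$$\|u_J\|\le Ct^{-1/2}\|\dbar u_J\|+C_t\,\varepsilon^{1/2}\|b\| .$$
Finally, $\|\dbar u_J\|^2\le Q(u)$ by \eqref{eq:kmh}, and $\|b\|\le\|u\|+Q(u)^{1/2}$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\varphi\colon\Cplx^n\to\R$ be a plurisubharmonic $C^2$ function and let $1\le q\le n$. Then the following are equivalent:
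\begin{enumerate}
\item[(i)] $N^\varphi_{0,q}$ is compact,
\item[(ii)] $\lim_{z\to\infty}E_q(z,r)=0$ for every $r>0$,
\item[(iii)] $\lim_{z\to\infty}E_q(z,r)=0$ for some $r>0$.
\end{enumerate}
Moreover, there are $\varepsilon_0,c,C>0$, depending only on $n$, such that the radii
$$\rho\coloneqq\inf\Big\{r>0:\sup_{z\in\Cplx^n}E_q(z,r)<\varepsilon_0\Big\},\qquad
\rho_e\coloneqq\inf\Big\{r>0:\limsup_{z\to\infty}E_q(z,r)<\varepsilon_0\Big\},$$
which lie in $[0,\infty]$, satisfy
\begin{equation}\label{eq:twosided}
c\rho^{-2}\le\inf\sigma(\square^\varphi_{0,q})\le C\rho^{-2},\qquad
c\rho_e^{-2}\le\inf\sigma_e(\square^\varphi_{0,q})\le C\rho_e^{-2}.
\end{equation}
In particular, $N^\varphi_{0,q}$ is bounded if and only if $\rho<\infty$.
\end{thm}

\begin{proof}
Write $\Sigma\coloneqq\inf\sigma_e(\square^\varphi_{0,q})$ and $\ol E(r)\coloneqq\limsup_{z\to\infty}E_q(z,r)$. By Remark~\ref{rem:intro}, (i) means $\Sigma=\infty$. Theorem~\ref{thm:necessary} and \eqref{eq:persson} give
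\begin{equation}\label{eq:upper}
\ol E(r)\le C(1+r^2\Sigma)^{-1/(8q+2)},
\end{equation}
so (i) implies (ii), and (ii) clearly implies (iii). Suppose that $\ol E(r)=0$ for some $r$. Given $t\ge1$, choose $\varepsilon$ with $C_t\varepsilon^{1/2}\le t^{-1/2}/2$. Lemma~\ref{lem:converse} applies to all $u\in\Omega_c^{0,q}(\Cplx^n)$ supported outside a sufficiently large ball, and gives $\|u\|^2\le Ct^{-1}r^2Q(u)$. By \eqref{eq:persson}, $\Sigma\ge ct/r^2$. As $t$ is arbitrary, (i) follows.

Now fix $\varepsilon_0$ so that $C_t\varepsilon_0^{1/2}\le1/2$ for $t=1$. The same argument shows that $\ol E(r)<\varepsilon_0$ implies $\Sigma\ge cr^{-2}$, hence $\Sigma\ge c\rho_e^{-2}$. On the other hand, by \eqref{eq:upper} there is $C$ such that $\ol E(r)<\varepsilon_0$ whenever $r^2\Sigma\ge C$, hence $\Sigma\le C\rho_e^{-2}$. The bounds for $\inf\sigma(\square^\varphi_{0,q})=\Lambda_q(\Cplx^n)$ follow in the same way, with $\sup_z$ in place of $\limsup_{z\to\infty}$ and with no restriction on the support of $u$.
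\end{proof}

\begin{rem}
(i) Only subspaces parallel to the coordinate planes enter the definition of $E_q$. By unitary invariance, \eqref{eq:necessary} holds for all affine subspaces of codimension $q$ through $z$. Thus, if the extension constant tends to zero in the $\binom nq$ coordinate directions, then it does so uniformly in all directions.

(ii) For $n=1$ and any subharmonic $C^2$ weight, the theorem says that $N^\varphi_{0,1}$ is compact if and only if there are holomorphic functions $F_z$ on the discs $B_1(z)$ with
$$|F_z(z)|^2e^{-\varphi(z)}=1\qquad\text{and}\qquad\lim_{z\to\infty}\int_{B_1(z)}\frac{|F_z(w)|^2e^{-\varphi(w)}}{|w-z|}\,d\lambda(w)=0 .$$
\end{rem}

\section{Conditions on the complex Hessian}\label{sec:hessian}

To pass from $E_q$ to $M_\varphi$, we use the standard fact that a plurisubharmonic function of small mass is close to a pluriharmonic one.

\begin{lem}\label{lem:gauge}
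Let $\psi$ be a plurisubharmonic $C^2$ function on $B_4\subseteq\Cplx^d$, $1\le d\le n$, and let $m\coloneqq\int_{B_4}\Delta\psi\,d\lambda<\infty$. There is a pluriharmonic function $h$ on $B_3$ such that $\int_{B_3}|\psi-h|\,d\lambda\le Cm$, and $\psi-h\le Cm$ on $B_2$.
\end{lem}

\begin{proof}
Let $\eta\in C_c^\infty(B_1)$ be a radial mollifier and put $\psi_1\coloneqq\psi*\eta$ on $B_3$. The Newtonian potential $\Gamma$ of $\eta-\delta_0$ is integrable and supported in $B_1$, and $\psi_1-\psi=\Gamma*\Delta\psi$. So $\int_{B_3}|\psi_1-\psi|\,d\lambda\le Cm$.

Since $M_\psi\ge0$, its entries are bounded by $\Delta\psi$, and therefore $|i\partial\dbar\psi_1|\le Cm$ on $B_3$. The homotopy formula of the Poincar\'e lemma gives a real $1$-form $\beta$ with $d\beta=i\partial\dbar\psi_1$ and $|\beta|\le Cm$. Its $(0,1)$-part is $\dbar$-closed, so by \eqref{eq:hormander} it equals $\dbar w$ for some $w$ with $\int_{B_3}|w|^2d\lambda\le Cm^2$. Then $d\beta=i\partial\dbar(2\operatorname{Im}w)$, and $h\coloneqq\psi_1-2\operatorname{Im}w$ satisfies the first estimate. The second follows from the sub-mean value inequality.
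\end{proof}

\begin{thm}\label{thm:hessian}
For every ball $B\subseteq\Cplx^n$ of radius $R$,
\begin{align}
\Lambda_q(B)&\le C\Big(R^{-2}+\inf_{\dim L=q}\ \sup_B\ \tr_L(M_\varphi)\Big),\label{eq:partialtrace}\\
\Lambda_q(B)&\le C\Big(R^{-2}+R^{-2n}\int_B\tr(M_\varphi)\,d\lambda\Big).\label{eq:fulltrace}
\end{align}
In particular, if $N^\varphi_{0,q}$ is compact, then both conditions in \eqref{eq:explicit} hold for every $R>0$.
\end{thm}

\begin{proof}
Let $\Delta'$ be the Laplacian in $z'\in\Cplx^q$. We first find $m_0,C_0>0$, depending only on $n$, such that
\begin{equation}\label{eq:smallmass}
\sup_{z''\in B''_1}\int_{B'_4}\Delta'\varphi(z',z'')\,d\lambda(z')\le m_0\quad\Longrightarrow\quad\Lambda_q(B_9)<C_0 .
\end{equation}
Assume the hypothesis of \eqref{eq:smallmass}, and let $\widetilde\varphi(z',z'')$ be the mean of $\varphi(\cdot,z'')$ over $z'+B'_1$. Fix $z''\in B_1''$, let $h$ be given by Lemma~\ref{lem:gauge} for $\varphi(\cdot,z'')$, and put $v\coloneqq\varphi(\cdot,z'')-h$. Then $v\le Cm_0$ on $B'_2$, and $v(x)\ge-Cm_0$ at some point $x\in B'_{1/4}$. The mean value property of $h$ also gives $|\widetilde\varphi(\cdot,z'')-h|\le Cm_0$ on $B'_1$.

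By \cite[Theorem~4.4.5]{Hormander90}, the integrals $\int_{B'_{1/2}}e^{-\psi}d\lambda$ are uniformly bounded for plurisubharmonic $\psi<1$ on $B'_1$ with $\psi(0)=0$. We fix $m_0$ so small that this applies to $\psi=v(x+\cdot)-v(x)$, and obtain $\int_{B'_{1/4}}e^{-v}d\lambda\le C$. If $H$ is holomorphic on $B_2'$, then $|H|^2e^{-h}$ is subharmonic. It follows that
\begin{gather}
|H(a')|^2e^{-\widetilde\varphi(a',z'')}\le C\int_{B'_2}|H|^2e^{-\varphi(\cdot,z'')}d\lambda\qquad\text{for }a'\in B_1',\label{eq:mean1}\\
\int_{B'_{1/4}}|H|^2e^{-\varphi(\cdot,z'')}d\lambda\le C\sup_{B'_{1/4}}|H|^2e^{-h}\le C\int_{B'_1}|H|^2e^{-\widetilde\varphi(\cdot,z'')}d\lambda .\label{eq:mean2}
\end{gather}

Let $G\in A^2(B_9)$ and $\varepsilon\coloneqq(1+\Lambda_q(B_9))^{-1/(8q+2)}$. For $a=(a',0)$ with $a'\in B'_1$ we have $B'_2\times B''_1\subseteq B_4(a)$ and $B_8(a)\subseteq B_9$. By Theorem~\ref{thm:necessary} with $r=4$, there is a holomorphic $F$ on $B_4(a)$ which equals $G$ where $z'=a'$ and satisfies $\|F\|^2_{B_4(a)}\le C\varepsilon\|G\|^2_{B_9\cap\{z'=a'\}}$. Applying \eqref{eq:mean1} to $F(\cdot,z'')$ and integrating in $z''$ gives
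$$\int_{B''_1}|G(a',z'')|^2e^{-\widetilde\varphi(a',z'')}d\lambda(z'')\le C\varepsilon\,\|G\|^2_{B_9\cap\{z'=a'\}} .$$
We integrate this over $a'\in B'_1$ and use \eqref{eq:mean2} for $G(\cdot,z'')$. The result is
\begin{equation}\label{eq:nodoubling}
\|G\|^2_{B_{1/4}}\le C\varepsilon\,\|G\|^2_{B_9}\qquad\text{for all }G\in A^2(B_9).
\end{equation}

We test \eqref{eq:nodoubling} with the function used in the familiar localization of the Bergman kernel. Let $g$ have the least norm among the functions in $A^2(B_{1/4})$ with $g(0)=1$, and fix $\chi\in C_c^\infty(B_{1/4})$ equal to $1$ near $0$. Solve $\dbar w=g\,\dbar\chi$ on $B_9$ by \eqref{eq:hormander}, with $\psi=\varphi+2n\log|z|$ and $\theta=|z|^2$. Then $w$ is holomorphic near $0$, and $w(0)=0$ because $|z|^{-2n}$ is not integrable there. So $G\coloneqq\chi g-w$ is holomorphic, $G(0)=1$, and
$$\|G\|_{B_9}\le C\|g\|_{B_{1/4}}\le C\|G\|_{B_{1/4}} .$$
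Together with \eqref{eq:nodoubling} this shows $\varepsilon\ge c$, which proves \eqref{eq:smallmass}.

For \eqref{eq:partialtrace} we may assume $\Lambda_q(B)\ge18^2C_0R^{-2}$, so that $r\coloneqq(C_0/\Lambda_q(B))^{1/2}\le R/18$. Every ball $B_{9r}(x)\subseteq B$ satisfies $r^2\Lambda_q(B_{9r}(x))\ge C_0$. Given $L$, we apply \eqref{eq:smallmass} after a translation, a dilation and a unitary map. This shows that $B_{9r}(x)$ contains a $q$-dimensional ball of radius $4r$, parallel to $L$, on which the mean of $\tr_L(M_\varphi)$ is at least $cr^{-2}$. Hence \eqref{eq:partialtrace} holds.

For \eqref{eq:fulltrace} we may take $q=n$, by Remark~\ref{rem:intro}(iii). We have just seen that $\int_{B_{9r}(x)}\tr(M_\varphi)\,d\lambda\ge cr^{2n-2}$ in this case. Since $B$ contains at least $c(R/r)^{2n}$ disjoint balls of radius $9r$, we get $\int_B\tr(M_\varphi)\,d\lambda\ge cR^{2n}\Lambda_n(B)$. The last assertion of the theorem follows from \eqref{eq:persson}.
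\end{proof}

\begin{rem}
(i) The first condition in \eqref{eq:explicit} implies \eqref{eq:bh} by the Cauchy--Schwarz inequality. The converse fails already for $n=1$, where $\Delta\varphi$ can be any nonnegative smooth function. Take for instance a sum of bumps of mass one, centered at the Gaussian integers, whose widths tend to zero.

(ii) We have $s_q=\inf_{\dim L=q}\tr_L(M_\varphi)$. So the second condition in \eqref{eq:explicit} differs from the sufficient condition $s_q\to\infty$ only in that the value of $\tr_L(M_\varphi)$ at $z$ is replaced by its supremum over a ball of arbitrarily small fixed radius.

(iii) Let $\varphi(z)=\varphi_1(z_1)+\dots+\varphi_n(z_n)$ with arbitrary subharmonic $\varphi_j\in C^2(\Cplx)$. Taking $L=\Cplx^q\times\{0\}$ and $z=(0,\dots,0,\zeta)$ in \eqref{eq:explicit} shows that $N^\varphi_{0,q}$ is not compact for $1\le q<n$. By the formula for the essential spectrum in \cite{Berger16}, see also \cite[Section~5]{BH}, $N^\varphi_{0,n}$ is compact if and only if all $N^{\varphi_j}_{0,1}$ are. Theorem~\ref{thm:main} decides this without the doubling assumption of \cite[Theorem~5.1]{BH}.
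\end{rem}

\section{Doubling weights}\label{sec:doubling}

We now assume that the measure $\mu\coloneqq\tr(M_\varphi)\,d\lambda$ is doubling on small balls, that is, for some $D\ge1$,
\begin{equation}\label{eq:doubling}
\mu(B_{2r}(z))\le D\,\mu(B_r(z))\qquad\text{for all }z\in\Cplx^n\text{ and }0<r\le1 .
\end{equation}
This includes the decoupled weights of \cite[Theorem~5.1]{BH}. For $n=1$ and globally doubling $\mu$, the next result is due to Marzo and Ortega-Cerd\`a \cite{MO}. Related results under reverse H\"older conditions, which are stronger than doubling, are in \cite{HH,BH,DallAraPointwise}. Following Christ \cite{Christ}, we work on balls on which the rescaled weight has unit mass.

\begin{thm}\label{thm:doubling}
Assume \eqref{eq:doubling}. Then $N^\varphi_{0,n}$ is compact if and only if
\begin{equation}\label{eq:mass}
\lim_{z\to\infty}\int_{B_1(z)}\tr(M_\varphi)\,d\lambda=+\infty .
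\end{equation}
The same equivalence holds for $N^\varphi_{0,q}$ if in addition $s_q\ge\alpha\tr(M_\varphi)$ for some $\alpha>0$.
\end{thm}

\begin{proof}
Necessity is contained in Theorem~\ref{thm:hessian}. For a smooth function $g$ put
$$U\coloneqq|g|e^{-\varphi/2},\qquad W(g)\coloneqq|\dbar g|^2e^{-\varphi}+|\nabla U|^2 .$$
Differentiating $U^2$ gives $|\nabla U|\le(|\dbar g|+|\partial g-g\,\partial\varphi|)e^{-\varphi/2}$ almost everywhere. If $u=g\,d\ol z_1\wedge\dots\wedge d\ol z_n$ has compact support, then $Q(u)=\|\partial g-g\,\partial\varphi\|^2\ge\|\dbar g\|^2$ by \eqref{eq:adjoint} and \eqref{eq:kmh}. Therefore
\begin{equation}\label{eq:energy}
\int_{\Cplx^n}W(g)\,d\lambda\le5\,Q(u).
\end{equation}
We claim that there is $c_1>0$, which may depend on $\varphi$, such that for all smooth $g$,
\begin{equation}\label{eq:critical}
\int_{B_{2r}(a)}W(g)\,d\lambda\ge\frac{c_1}{r^2}\int_{B_{2r}(a)}U^2\,d\lambda\qquad\text{if }r\le\tfrac14\text{ and }\mu(B_{4r}(a))=r^{2n-2}.
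\end{equation}

Suppose this is false. After rescaling we obtain weights $\varphi_k$ whose measures $\mu_k$ satisfy $\mu_k(B_4)=1$ and \eqref{eq:doubling} for radii up to $4$. We also obtain functions $g_k$ such that $U_k^2=|g_k|^2e^{-\varphi_k}$ has mean $1$ on $B_2$ and $\int_{B_2}W(g_k)\,d\lambda\to0$, where $W(g_k)$ is formed with $\varphi_k$. For holomorphic $H$, replacing $(\varphi_k,g_k)$ by $(\varphi_k-2\operatorname{Re}H,\,e^{-H}g_k)$ does not change $\mu_k$, $U_k$ or $W(g_k)$. By Lemma~\ref{lem:gauge} we may thus assume that the $\varphi_k$ are bounded in $L^1(B_3)$ and uniformly bounded above on $B_2$.

We now pass to subsequences. By compactness of families of subharmonic functions, $\varphi_k\to\varphi_\infty$ in $L^1(B_2)$. By Poincar\'e's inequality, $U_k\to1$ in $L^2(B_2)$. The upper bound for $\varphi_k$ shows that $g_k$ is bounded and $\dbar g_k\to0$ in the unweighted space $L^2(B_2)$. Hence $g_k$ converges in $L^2_{\rm loc}(B_2)$ to a holomorphic function $g_\infty$. We may assume that all three sequences converge almost everywhere, and then $\varphi_\infty=\log|g_\infty|^2$ almost everywhere.

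In particular $g_\infty\not\equiv0$, and $\Delta\varphi_\infty=0$ on some ball $B_{2s}(x)\subseteq B_1$. It follows that $\mu_k(B_s(x))\to0$. But doubling gives $1\le\mu_k(B_8(x))\le D^l\mu_k(B_s(x))$ as soon as $2^ls\ge8$. This contradiction proves \eqref{eq:critical}.

Assume \eqref{eq:mass} and let $0<\delta\le1/4$. By doubling, $\mu(B_{4\delta}(a))>\delta^{2n-2}$ for all $a$ outside some ball $B_R$. The continuous function $r\mapsto r^{2-2n}\mu(B_{4r}(a))$ tends to $0$ as $r\to0$, so it takes the value $1$ at some $r(a)<\delta$. If $u\in\Omega_c^{0,n}(\{|z|>R\})$, then by Besicovitch's theorem its support is covered by balls $B_{2r(a)}(a)$ with overlap at most $C$. Summing \eqref{eq:critical} and using \eqref{eq:energy}, we find $\|u\|^2\le Cc_1^{-1}\delta^2Q(u)$. As $\delta$ is arbitrary, $N^\varphi_{0,n}$ is compact by \eqref{eq:persson}.

Finally, the last term of \eqref{eq:kmh} is at least $\int s_q|u|^2e^{-\varphi}d\lambda$. If $s_q\ge\alpha\tr(M_\varphi)$, we compare with \eqref{eq:kmh} in degree $n$ for each coefficient $u_J$. This gives $\Lambda_q(V)\ge\min\{1,\alpha\}\Lambda_n(V)$ for all open $V$, so $N^\varphi_{0,q}$ is compact too.
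\end{proof}

\begin{rem}
Without \eqref{eq:doubling}, the first condition in \eqref{eq:explicit} can hold for every $R>0$ while all the $N^\varphi_{0,q}$, $1\le q\le n$, are unbounded. The reason is the Aharonov--Bohm effect, used in a similar way by Christ and Fu \cite{CF}: an integer flux concentrated on a set of small capacity has little influence on the spectrum.

Choose a closed discrete set $\{a_k\}_{k\ge1}\subseteq\Cplx$ such that, for every $R>0$, the number of its points in $B_R(\zeta)$ tends to infinity as $\zeta\to\infty$. Let $g$ be entire with simple zeros exactly at the $a_k$. Take radii $r_k$ with $\sum r_k^2\le1$ such that the discs $B_{r_k}(a_k)$ are disjoint, and put $\varepsilon_k\coloneqq r_k\exp(-2^k)$. Define $\psi\coloneqq\log|g|^2$ outside the discs $B_{\varepsilon_k}(a_k)$. Inside the $k$th of them, replace the summand $\log|\zeta-a_k|^2$ of $\log|g|^2$ by its convolution with a radial mollifier supported in $B_{\varepsilon_k/2}$. Then $\psi$ is smooth and subharmonic, and $\Delta\psi$ has mass $4\pi$ on each $B_{\varepsilon_k}(a_k)$. So $\varphi(z)\coloneqq\psi(z_1)+\dots+\psi(z_n)$ satisfies the first condition in \eqref{eq:explicit} for every $R$.

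Let $\eta$ be $0$ on the discs $B_{\varepsilon_k}(a_k)$, equal to $2^{-k}\log(|\zeta-a_k|/\varepsilon_k)$ for $\varepsilon_k\le|\zeta-a_k|\le r_k$, and $1$ elsewhere. Then $\int|\nabla\eta|^2d\lambda=2\pi$. Put $v_t(\zeta)\coloneqq\chi(\zeta/t)\eta(\zeta)$, where $\chi\in C_c^\infty(\Cplx,[0,1])$ is fixed and equals $1$ on the unit disc. We have $\int|\dbar v_t|^2d\lambda\le C$ and $\int v_t^2\,d\lambda\ge\pi(t^2-1)$, while $|g|^2e^{-\psi}=1$ and $\Delta\psi=0$ on the support of $v_t$. By \eqref{eq:kmh}, the compactly supported Lipschitz forms
$$u_t\coloneqq\prod_{j=1}^n(v_tg)(z_j)\;d\ol z_1\wedge\dots\wedge d\ol z_q$$
satisfy $Q(u_t)/\|u_t\|^2\to0$ as $t\to\infty$. Hence $\inf\sigma(\square^\varphi_{0,q})=0$, and $N^\varphi_{0,q}$ is unbounded by Remark~\ref{rem:intro}(i).
\end{rem}

\end{document}
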